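\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\dg}[2]{\begin{array}{|c|c|}\hline #1\\ \hline #2\\ \hline\end{array}}

\title[Kohnert's rule in all finite types]{Symplectic Kohnert diagrams and Kohnert's rule in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

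\begin{document}

\begin{abstract}
We extend Kohnert's rule from type $A$ to every finite root system. The moves act on paths: the last descent along a positive root may be reflected if that root is extreme in the cone spanned by the descents from that point on. Applied to a key path, these moves generate the Demazure crystal. In types $B$, $C$ and $D$ it is enough to use explicit moves of signed cells in a diagram. In type $C$ this answers a question of Santos. The rule also computes a family of generalized Demazure characters. In type $A$ this family contains the Schubert polynomials, and we obtain a short new proof of Kohnert's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

An irreducible representation of a complex semisimple Lie algebra contains one Demazure module for each weight $v$ in the Weyl group orbit of its highest weight. Littelmann \cite{Lit94} and Kashiwara \cite{Kas} showed that the character $\kappa_v$ of this module is the generating function of a subset of the crystal, the Demazure crystal. Membership in this subset is decided by a comparison in the Bruhat order. For semistandard tableaux one compares the right key of Lascoux and Sch\"utzenberger \cite{LS}. For Kashiwara--Nakashima tableaux in type $C$ one compares the symplectic right key of Santos \cite{San} and Jacon--Lecouvey \cite{JL}.

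In type $A$, Kohnert \cite{Koh} found a rule that needs no such comparison. Draw $v_i$ left-justified cells in row $i$, with the rows numbered upwards. A move takes the last cell of a row and lets it fall to the first empty box below it. Then $\kappa_v$ is the generating function of the diagrams that can be reached. Kohnert conjectured that the same moves, applied to the Rothe diagram of a permutation, produce its Schubert polynomial. Proofs were given by Winkel \cite{Win} and Assaf \cite{Ass}. Both statements belong to the theory of southwest diagrams \cite{AS}, for which Armon, Assaf, Bowling and Ehrhard \cite{AABE} proved that the rule gives the characters of flagged Schur modules.

This work started from the last question in \cite{San}, which asks for Kohnert diagrams in type $C$. As far as we know, no such rule was available outside type $A$. We give one for every finite root system. Read the columns of a diagram as the successive directions of a path, and call a positive root a descent of a direction if their pairing is negative. A Kohnert move reflects the last piece of the path that descends along a root $\beta$. The condition ``first empty box'' becomes the condition that $\beta$ is not a nonnegative combination of the other descents that occur from that piece on. Like Kohnert's, this rule does not refer to the Bruhat order or to the starting point.

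Our main result, Theorem \ref{main}, states that these moves generate every Demazure crystal. More generally, they generate the generalized Demazure crystals of a class of paths which extends the southwest diagrams to all types. In types $B$, $C$ and $D$, Theorem \ref{signed} gives an explicit rule on diagrams of signed cells, spin weights included. It is exactly Kohnert's rule when all the signs are positive.

Our proofs take place in the path model, and the character formulas rest on the Pieri--Chevalley formula of Pittie and Ram \cite{PR}. Generalized Demazure crystals were introduced by Lakshmibai, Littelmann and Magyar \cite{LLM}. Chains of Bruhat covers also underlie the alcove model of Lenart and Postnikov \cite{LP}, where the condition to be checked is again one in the Bruhat order. For the correspondence between Bruhat covers and extreme rays of inversion cones, see Dyer and Hohlweg \cite{DH}. Our Lemma \ref{lift} is in the spirit of the generalized lifting property of Tsukerman--Williams \cite{TW} and Caselli--Sentinelli \cite{CS}.

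Section \ref{SecBruhat} collects what we need on the Bruhat order and on standard paths. In Section \ref{SecMoves} we define the moves, prove the main theorem, and deduce the type $A$ results quoted above. Section \ref{SecSigned} treats signed diagrams and relates them to symplectic right keys. Section \ref{SecFinal} lists some questions that we leave open.

\section{Bruhat order and standard paths}\label{SecBruhat}

Fix a finite reduced root system, with root lattice $Q$, weight lattice $P$ and Weyl group $W$. In type $A_{n-1}$ we take $P=\Z^n$. A \emph{descent} of a weight $\nu$ is a positive root $\gamma$ with $\pr\nu\gamma<0$.

\subsection{Bruhat order on an orbit}
Let $\lambda$ be dominant. The Bruhat order on $W\lambda$ is generated by the relations $s_\gamma\nu<\nu$, where $\gamma$ is a descent of $\nu$. It is graded, with least element $\lambda$, and we write $\lessdot$ for its covers. We identify $W$ with the orbit of a regular dominant weight $\delta$. If the stabilizer of $\lambda$ fixes a dominant weight $\lambda'$, then the map $\sigma\lambda\mapsto\sigma\lambda'$ preserves the order. See \cite[Chapter 2]{BB} for these facts.

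Given a simple root $\alpha$, put $s=s_\alpha$, and let $\nu\dn$ and $\nu\up$ be the smaller and the larger of $\nu$ and $s\nu$. Thus $\pr{\nu\dn}\alpha\ge0\ge\pr{\nu\up}\alpha$. These two maps commute with $\sigma\mapsto\sigma\lambda$. The lifting property \cite[Proposition 2.2.7]{BB} says that \emph{both preserve the Bruhat order}.

Let $*$ be the Demazure product on $W$. It is associative and order preserving in each argument, and $\sigma\up=s*\sigma$. We have
\begin{equation}\label{star}
\tau\le\sigma*g\quad\Longrightarrow\quad \tau\up\le\sigma\up*g\quad\text{and}\quad\tau\dn\le\sigma\dn*g.
\end{equation}
The first inequality follows from associativity. For the second, note that $\tau\le\sigma\up*g=(\sigma\dn*g)\up$, and apply $\downarrow$.

\subsection{Lakshmibai--Seshadri chains}
Let $a$ be rational. We write $\mu\le_a\nu$ if there is a chain of covers from $\nu$ down to $\mu$ in which each step $s_\gamma\xi\lessdot\xi$ satisfies $a\pr\xi\gamma\in\Z$. In this case $a(\nu-\mu)\in Q$, so $a\pr{\cdot}\alpha$ is constant modulo $\Z$ along the chain. The next two lemmas are essentially due to Littelmann \cite[Section 4]{Lit95} and Dehy \cite{Deh}. We prove them in the form that we use.

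\begin{lemma}\label{chains}
Let $\mu\le_a\nu$, let $\alpha$ be simple and let $s=s_\alpha$.
\begin{enumerate}
\item If $a\pr\nu\alpha\in\Z$, then $\mu\dn\le_a\nu\dn$ and $\mu\up\le_a\nu\up$.
\item If $\pr\nu\alpha<0\le\pr\mu\alpha$, then $a\pr\nu\alpha\in\Z$ and $\mu\le_as\nu$.
\item If $\pr\nu\alpha$ and $\pr\mu\alpha$ are both $\ge0$ or both $\le0$, then $s\mu\le_as\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a single step $\mu\lessdot\nu$. If the two pairings with $\alpha^\vee$ are both positive or both negative, then $s\mu\lessdot s\nu$ is again an allowed step. If their signs, for $\nu$ and $\mu$ in this order, are $(-,+)$, $(-,0)$ or $(0,+)$, then the lifting property forces $\mu=s\nu$. In the remaining cases $\nu=\nu\dn$ and $\mu=\mu\up$. Under the hypothesis of (1) we then have $\mu\dn\le_a\mu\le_a\nu\le_a\nu\up$. This proves (1).

In (2), some step goes from a negative pairing to a nonnegative one. Its root is $\alpha$, so $a\pr\nu\alpha\in\Z$, and (1) applies.

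Statement (3) follows from (1) if $a\pr\nu\alpha\in\Z$. Otherwise no pairing along the chain is zero, and by (2) no step goes from a negative pairing to a positive one. So all the pairings have the same sign, and we apply $s$ to the chain.
\end{proof}

\begin{lemma}\label{interval}
If $\mu\le_a\nu$, then every step $s_\gamma\xi<\xi$ between two elements of the interval $[\mu,\nu]$ satisfies $a\pr\xi\gamma\in\Z$. In particular, $\xi'\le_a\xi$ whenever $\mu\le\xi'\le\xi\le\nu$.
\end{lemma}
\begin{proof}
Roots are primitive vectors of $Q$, so it is enough to show that $a(\nu-\xi)\in Q$ for all $\xi\in[\mu,\nu]$. We use induction on the rank of $\nu$. The case of dominant $\nu$ is trivial. Otherwise let $\alpha$ be a simple descent of $\nu$, so that $\mu\dn\le\xi\dn\le s\nu$.

Suppose that $a\pr\nu\alpha\in\Z$. Lemma \ref{chains}(1) and induction give $a(s\nu-\xi\dn)\in Q$. Hence $a\pr{\xi\dn}\alpha\in\Z$, and $a(\nu-\xi)\in Q$.

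Suppose that $a\pr\nu\alpha\notin\Z$. Lemma \ref{chains}(2),(3) give $\mu\dn=s\mu\le_as\nu$. If $\xi=\xi\dn$, then $\mu\in[s\mu,s\nu]$, so $a(s\nu-\mu)\in Q$ by induction. This contradicts $a(\nu-\mu)\in Q$. So $\xi\dn=s\xi$, and induction gives $a(s\nu-s\xi)\in Q$.
\end{proof}

\subsection{Standard paths and Demazure characters}
All our step functions are left continuous and have finitely many jumps, at rational times. Fix dominant weights $\lambda_1,\dots,\lambda_m$. A \emph{path} is a step function $\pi:(0,m]\to P$ with $\pi(t)\in W\lambda_{\lceil t\rceil}$. We call $\pi(t)$ the \emph{direction} at time $t$, and put $\wt\pi=\int_0^m\pi(t)\,dt$. Fix also $u_1,\dots,u_m\in W$.

\begin{definition}
For a step function $\sigma:(0,m]\to W$, put $\sigma(0)=1$ and
\[
\theta(t)=\begin{cases}\sigma(t)*u_{t+1}&\text{if }t\in\Z,\\ \sigma(t)&\text{otherwise.}\end{cases}
\]
We call $\sigma$ a \emph{defining chain} of $\pi$ if $\sigma(t)\lambda_{\lceil t\rceil}=\pi(t)$ for $0<t\le m$ and $\sigma(t+)\le\theta(t)$ for $0\le t<m$. A path is \emph{standard} if it has a defining chain and
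\begin{equation}\label{LS}
\pi(t+)\le_t\pi(t)\qquad\text{for all }t\notin\Z.
\end{equation}
We denote the set of standard paths by $\B(u_1,\dots,u_m)$.
\end{definition}

For a simple root $\alpha$ and $f\in\Z[P]$, put $D_\alpha f=(f-x^{-\alpha}s_\alpha f)/(1-x^{-\alpha})$. Composing along reduced words gives the Demazure operators $D_w$. They satisfy $D_\sigma D_\tau=D_{\sigma*\tau}$, and $\kappa_{w\lambda}=D_wx^\lambda$.

For $m=1$, the set $\B(w)$ consists of the Lakshmibai--Seshadri paths $\eta$ with $\eta(0+)\le w\lambda_1$. Each has a greatest defining chain, whose last value we denote by $\varphi(\eta)$. The formula of Pittie and Ram \cite{PR}, stated there with the operators in the reverse order, is
\[
D_w(x^{\lambda_1}f)=\sum_{\eta\in\B(w)}x^{\wt\eta}D_{\varphi(\eta)}f .
\]
Since $*$ is order preserving, a path lies in $\B(u_1,\dots,u_m)$ if and only if its first unit $\eta$ lies in $\B(u_1)$ and the rest lies in $\B(\varphi(\eta)*u_2,u_3,\dots,u_m)$. Induction on $m$ gives the following formula; compare \cite{LLM}.

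\begin{proposition}\label{char}
We have
\[
\sum_{\pi\in\B(u_1,\dots,u_m)}x^{\wt\pi}=D_{u_1}\Bigl(x^{\lambda_1}D_{u_2}\bigl(x^{\lambda_2}\cdots D_{u_m}(x^{\lambda_m})\cdots\bigr)\Bigr).
\]
\end{proposition}

Put $\lambda=\lambda_1+\dots+\lambda_m$. The set $\B(w,1,\dots,1)$ has character $\kappa_{w\lambda}$. It is the Demazure crystal of $w\lambda$, inside the highest component of the tensor product of the crystals of $\lambda_1,\dots,\lambda_m$; see \cite[Section 10]{Lit96} and \cite[Appendix]{KRV}. Its element $t\mapsto w\lambda_{\lceil t\rceil}$ is called the \emph{key path}.

\section{Kohnert moves in finite type}\label{SecMoves}

In this section we define the moves and show that they preserve standard paths. We then show that every standard path is reached from a southwest path.

\subsection{Free roots and Kohnert moves}

\begin{definition}
Let $\nu$ be a weight and $Y$ a finite set of weights. Let $N$ be the set of all descents of $\nu$ and of the elements of $Y$. A descent $\beta$ of $\nu$ is \emph{free} for $(\nu,Y)$ if
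\begin{enumerate}
\item[(F1)] $\beta$ is not a descent of any element of $Y$;
\item[(F2)] $\beta$ is not a nonnegative linear combination of $N\setminus\{\beta\}$.
\end{enumerate}
\end{definition}

\begin{definition}
Suppose that a path $\pi$ has constant direction $\nu$ on an interval $(b,c]\subseteq(j-1,j]$, where $j\in\Z$. Let $Y=\{\pi(t):t>c\}$. Suppose that $\beta$ is free for $(\nu,Y)$ and that $(c-b)\pr\nu\beta=-1$. The corresponding \emph{Kohnert move} replaces $\nu$ by $s_\beta\nu$ on $(b,c]$. It adds $\beta$ to the weight. We denote by $\KP(\pi)$ the set of paths obtained from $\pi$ by zero or more Kohnert moves.
\end{definition}

\begin{example}\label{typeA}
In type $A$, view a diagram as the path whose directions are the indicator vectors of its columns, from left to right. Let the last cell of row $q$ fall to the first empty box, in row $p$, and put $\beta=\e_p-\e_q$. For $p<i<q$, the root $\e_i-\e_q$ is not a descent of this column, which contains $i$. For $p\le i<q$, it is not a descent of a later column, since these do not contain $q$. Any way of writing $\beta$ as a nonnegative combination of other positive roots uses some $\e_i-\e_q$ with $p<i<q$. So Kohnert's original move is a Kohnert move.

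For the two columns $\{2,4\}$, $\{1,3\}$, the root $\e_1-\e_4$ satisfies (F1) in the first column. It is not free, since it is the sum of three descents.
\end{example}

\begin{lemma}\label{chamber}
Let $\beta$ be a descent of $\nu$. Condition {\rm(F2)} holds if and only if there is $u\in W$ such that $u^{-1}\beta$ is simple and $u^{-1}\gamma>0$ for all $\gamma\in N$. Any such $u$ also satisfies $u^{-1}\gamma>0$ for all descents $\gamma$ of $s_\beta\nu$.
\end{lemma}
\begin{proof}
A simple root is not a nonnegative combination of other positive roots, so the existence of $u$ implies (F2). Conversely, (F2) gives a linear form $f$ with $f(\beta)<0$ and $f\ge0$ on $N\setminus\{\beta\}$. After adding a positive multiple of the height, we have $f(\beta)=0$ and $f>0$ on $N\setminus\{\beta\}$. After a small perturbation, $f$ vanishes on no root except $\pm\beta$. Then $\{\gamma:f(\gamma)>0\}\cup\{\beta\}$ is a positive system that contains $N$ and in which $\beta$ is simple. This gives $u$.

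Let $\gamma$ be a descent of $s_\beta\nu$. If $s_\beta\gamma>0$, then $s_\beta\gamma\in N\setminus\{\beta\}$, and $u^{-1}\gamma=s_{u^{-1}\beta}\,u^{-1}s_\beta\gamma>0$. If $s_\beta\gamma<0$, then $\pr\beta\gamma>0$. Hence $\pr\nu\gamma<\pr{s_\beta\nu}\gamma<0$, and $\gamma\in N$.
\end{proof}

A free root has the lifting property of a simple root, in the following sense.

\begin{lemma}\label{lift}
Let $\beta$ be free for $(\nu,Y)$, and put $\nu'=s_\beta\nu$.
\begin{enumerate}
\item Let $\sigma_i,g_i\in W$ satisfy $\sigma_i\le\sigma_{i-1}*g_i$ for $1\le i\le k$. Let $\mu_0,\dots,\mu_k$ be dominant, with $\sigma_0\mu_0=\nu$ and $\sigma_i\mu_i\in Y$ for $i\ge1$. Then there are $\sigma'_i\in W$ with $\sigma'_0\le\sigma_0$ and $\sigma'_0\mu_0=\nu'$, such that $\sigma'_i\le\sigma'_{i-1}*g_i$ and $\sigma'_i\mu_i=\sigma_i\mu_i$ for $i\ge1$.
\item If $y\in Y$ and $y\le_a\nu$, then $a\pr\nu\beta\in\Z$ and $y\le_a\nu'$.
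\item If $a\pr\nu\beta\in\Z$, then $\nu'\le_a\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the length of the element $u$ of Lemma \ref{chamber}. If $u=1$, then $\beta$ is simple. For (1) we take $\sigma'_i=\sigma_i\dn$ with respect to $\beta$, and use \eqref{star}. Part (2) is Lemma \ref{chains}(2), and (3) is clear.

Otherwise choose a simple root $\alpha$ with $u^{-1}\alpha<0$, and put $s=s_\alpha$. By Lemma \ref{chamber}, $\alpha$ is not a descent of $\nu$, of $\nu'$, or of any $y\in Y$. On these weights, therefore, $s$ acts as $\uparrow$, and $\downarrow$ undoes it. The descents of $s\nu$ and $sY$ lie in $sN\cup\{\alpha\}$. Hence $s\beta$ is free for $(s\nu,sY)$, with the shorter element $su$ in place of $u$. Note that $s_{s\beta}(s\nu)=s\nu'$.

For (1), apply the induction hypothesis to the elements $\sigma_i\up$, which is allowed by \eqref{star}. We obtain elements $\tau_i$ with $\tau_0\le\sigma_0\up$. Put $\sigma'_i=\tau_i\dn$. Then $\sigma'_0\le\sigma_0\dn\le\sigma_0$, and the other inequalities follow from \eqref{star}. For (2) and (3), use Lemma \ref{chains}(3) to pass to $s\nu$, $s\nu'$, $sy$ and back.
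\end{proof}

\begin{proposition}\label{sound}
For any $u_1,\dots,u_m\in W$, the set $\B(u_1,\dots,u_m)$ is stable under Kohnert moves.
\end{proposition}
\begin{proof}
Let $\pi$ be standard, with defining chain $\sigma$, and consider a move on $(b,c]$. Apply Lemma \ref{lift}(1) to $\sigma_0=\sigma(c)$ and to the successive later values of $\sigma$. Keep $\sigma$ on $(0,b]$, use $\sigma'_0$ on $(b,c]$, and use the other $\sigma'_i$ after $c$. Since $\sigma'_0\le\sigma(c)\le\theta(b)$, this is a defining chain of the new path.

It remains to check \eqref{LS} at $b$ and $c$. If $c\notin\Z$, then $\pi(c+)\le_c\nu$, so Lemma \ref{lift}(2) gives $\pi(c+)\le_c\nu'$ and $c\pr\nu\beta\in\Z$. The last statement is trivial if $c\in\Z$. Therefore $b\pr\nu\beta=c\pr\nu\beta+1\in\Z$. If $b\notin\Z$, Lemma \ref{lift}(3) gives $\nu'\le_b\nu\le_b\pi(b)$.
\end{proof}

\subsection{Southwest paths and the main theorem}

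\begin{definition}\label{SW}
Let $w\in W$, and let $\omega_1,\dots,\omega_m$ be dominant weights. Let $W_j$ be the common stabilizer of $\omega_1,\dots,\omega_j$, with $W_0=W$. Let $w_j$ be the least element of $wW_j$, so that $w_0=1$, and put $u_j=w_{j-1}^{-1}w_j$. Assume that
\begin{equation}\label{minuscule}
|\pr{\lambda_j}\gamma|\le1\qquad\text{for all $j$ and all roots $\gamma$ with }s_\gamma\in W_1 .
\end{equation}
Then $\pi^0(t)=w_{\lceil t\rceil}\lambda_{\lceil t\rceil}$ is called a \emph{southwest path}.
\end{definition}

We have $u_j\in W_{j-1}$ and $w_{j-1}*u_j=w_j$, so $\pi^0\in\B(u_1,\dots,u_m)$. If $\omega_1$ is regular, then \eqref{minuscule} is vacuous and $(u_1,\dots,u_m)=(w,1,\dots,1)$. Thus every key path is southwest.

The next lemma supplies the free roots that we need.

\begin{lemma}\label{cover}
Let $\omega$ be dominant, and let $\rho'\le\theta$ in $W$ with $\rho'\omega\ne\theta\omega$. Then there are a positive root $\beta$ and $u\in W$ such that, with $\rho=s_\beta\rho'$:
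\begin{enumerate}
\item $\rho'\lessdot\rho\le\theta$ and $\pr{\rho'\omega}\beta>0$;
\item $u^{-1}\beta$ is simple;
\item $u^{-1}\gamma>0$ for every positive root $\gamma$ with $\pr{\rho'\omega}\gamma\le0$ or $\pr{\rho\delta}\gamma<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use descending induction on the length of $\rho'$. The weight $\rho'\omega$ is not the greatest in its orbit, so $\pr{\rho'\omega}\alpha>0$ for some simple root $\alpha$. Put $s=s_\alpha$, so that $s\rho'>\rho'$. If $s\rho'\le\theta$, take $\beta=\alpha$ and $u=1$.

Otherwise $s\rho'\le\theta\up=s\theta$. Induction applied to this pair gives $\beta_1$, $u'$ and $\tau=s_{\beta_1}s\rho'\le s\theta$. We have $\tau\dn\le\theta$, whereas $\tau\not\le\theta$ because $s\rho'\not\le\theta$. So $\rho=\tau\dn$ equals $s\tau$, and it covers $\rho'$. Since $\pr{s\rho'\omega}\alpha<0$, we have $\beta_1\neq\alpha$. Put $\beta=s\beta_1$ and $u=su'$. Then (1) and (2) hold. A root $\gamma$ as in (3) is different from $\alpha$, so $s\gamma$ is positive and satisfies the same condition for $s\rho'$ and $\tau$. This gives (3).
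\end{proof}

\begin{theorem}[Kohnert's rule]\label{main}
Let $\pi^0$ be a southwest path. Then $\KP(\pi^0)=\B(u_1,\dots,u_m)$, and
\[
\sum_{\pi\in\KP(\pi^0)}x^{\wt\pi}=D_{u_1}\Bigl(x^{\lambda_1}D_{u_2}\bigl(x^{\lambda_2}\cdots D_{u_m}(x^{\lambda_m})\cdots\bigr)\Bigr).
\]
In particular, for all dominant $\lambda_1,\dots,\lambda_m$ and all $w\in W$, the key path generates the Demazure crystal of $w(\lambda_1+\dots+\lambda_m)$.
\end{theorem}
\begin{proof}
By Propositions \ref{char} and \ref{sound}, we only have to reach every standard path. Consider pairs $(\pi,\sigma)$ formed by a standard path and a defining chain. Such a pair has \emph{level $r$} if
\[
\sigma(t)=w_{\lceil t\rceil}\ \text{ for }t\le r,\qquad\sigma(t)\in wW_r\ \text{ for }t>r .
\]
Every pair has level $0$, and a pair of level $m$ has $\pi=\pi^0$. Let $(\pi,\sigma)$ have level $r-1$ but not level $r$. We construct a pair $(\pi^+,\sigma^+)$ of level $r-1$, with $\sigma^+>\sigma$ in the pointwise order, such that $\pi$ equals $\pi^+$ or is obtained from it by one move.

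\smallskip
\emph{Choice of $b$.} Put $\omega=\omega_r$. We have $\theta(r-1)=w_r$. For $t>r-1$ we have $\theta(t)\in\sigma(t)W_r$, because $u_j\in W_r$ for $j>r$. So $\sigma(t)\omega$ is weakly decreasing on $(r-1,m]$, and it is at most $w\omega$.

Suppose that it is constantly $w\omega$. Then $\sigma(t)\in wW_r$ for $t>r-1$. On $(r-1,r]$ we also have $\sigma(t)\le w_r$, hence $\sigma(t)=w_r$. So the pair would have level $r$.

Thus there is a last time $b\ge r-1$ with $\sigma(b+)\omega\ne\theta(b)\omega$. Put $\rho'=\sigma(b+)$ and $j=\lfloor b\rfloor+1$. Since $\sigma(t)\in wW_{r-1}$, we get $\sigma(t)\in\rho'W_r$ for all $t>b$.

\smallskip
\emph{The path $\pi$ is constant on $(b,j]$.} Suppose that it jumps at $t\in(b,j)$. A chain of covers from $\sigma(t+)$ to $\sigma(t)$ stays in the coset $\rho'W_r$. One of its steps, say from $\tau$ to $\tau s_\gamma$ with $s_\gamma\in W_r\subseteq W_1$, changes the image of $\lambda_j$. By \eqref{minuscule}, $|\pr{\lambda_j}\gamma|=1$. Then \eqref{LS} and Lemma \ref{interval} give $t\in\Z$, a contradiction.

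\smallskip
\emph{The new pair.} Apply Lemma \ref{cover} to $\rho'\le\theta(b)$, and put $\nu=\rho\lambda_j$ and $\nu'=\rho'\lambda_j$. If $\nu=\nu'$, put $c=j$. Otherwise $\beta$ is a descent of $\nu$, and we put $c=b+1/\pr{\nu'}\beta$. If $b\notin\Z$, then $\pi(b+)=\nu'\le\nu\le\pi(b)$, so Lemma \ref{interval} gives $\nu\le_b\pi(b)$ and $b\pr\nu\beta\in\Z$. The last statement is trivial if $b\in\Z$. It follows that $c\le j$.

Define $(\pi^+,\sigma^+)$ to be $(\nu,\rho)$ on $(b,c]$ and $(\pi,\sigma)$ elsewhere. On $(b,c]$ we have $\sigma(t)\le\rho'<\rho\le\theta(b)$. So $\sigma^+$ is a defining chain of $\pi^+$, and $\sigma^+>\sigma$. Both $\rho'$ and $\theta(b)$ lie in $wW_{r-1}$, hence so does $\rho$. Thus the level is still $r-1$. If $\nu=\nu'$, then $\pi^+=\pi$ and the construction is complete.

Let $\nu\ne\nu'$, and put $Y=\{\pi(t):t>c\}$. A descent $\gamma$ of an element of $Y$ satisfies $\sigma(t)^{-1}\gamma<0$ for some $t>c$. Hence $\pr{\rho'\omega}\gamma=\pr{\sigma(t)\omega}\gamma\le0$. A descent of $\nu$ is a descent of $\rho\delta$. By Lemmas \ref{cover} and \ref{chamber}, $\beta$ is free for $(\nu,Y)$. So a Kohnert move on $(b,c]$ takes $\pi^+$ to $\pi$.

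We have checked \eqref{LS} for $\pi^+$ at $b$. At $c$ it follows from Lemma \ref{lift}(3), since $c\pr\nu\beta\in\Z$. So $\pi^+$ is standard.

\smallskip
\emph{Termination.} Choose a positive integer $d$ that is divisible by the denominators of the jumps of $\sigma$ and by all the nonzero numbers $\pr{\lambda_i}\gamma$. Repeating the construction produces a strictly increasing sequence of step functions with jumps in $\frac1d\Z$. There are finitely many of these, so we arrive at level $m$.
\end{proof}

For $m=1$, the Demazure atom of $w\lambda_1$ consists of the paths in $\B(w)$ with $\pi(0+)=w\lambda_1$.

\begin{corollary}\label{atoms}
For $m=1$, the Demazure atom of $w\lambda_1$ is generated from the key path by the Kohnert moves with $b>0$.
\end{corollary}
\begin{proof}
These moves preserve $\pi(0+)$. Conversely, a path in the atom has a defining chain with $\sigma(0+)=w$. Starting from this chain, with $\omega_1$ regular, the construction above always has $b>0$.
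\end{proof}

\subsection{Type $A$ and Schubert polynomials}
A diagram with columns $C_1,\dots,C_m\subseteq[n]$ is \emph{southwest} if there are sets $[n]\supseteq A_1\supseteq\dots\supseteq A_m$ such that each $C_j$ consists of the $k_j$ smallest elements of $A_j$, for some $k_j\geq0$. Put $n_j=|A_j|$, and choose $w$ with $w[n_j]=A_j$ for all $j$. Take $\omega_j=(1^{n_j})$ and $\lambda_j=(1^{k_j})$ in Definition \ref{SW}. Then $w_j$ is increasing on $[n_j]$, so $w_j[k_j]=C_j$. Thus the diagram is a southwest path. The following results are known \cite{Koh,Win,Ass,AABE}; what is new is the proof.

\begin{corollary}\label{Schubert}
Kohnert's original moves, applied to a southwest diagram, generate $\B(u_1,\dots,u_m)$. In particular they compute Demazure characters and Schubert polynomials.
\end{corollary}
\begin{proof}
By Example \ref{typeA}, it is enough to factor each move used in the proof of Theorem \ref{main} into original moves. Write $\beta=\e_p-\e_q$ and $A=\rho'[n_r]$. Then $p\in\rho'[k_j]$ and $q\notin A$, and all the columns after column $j$ are contained in $A$. Since $\rho$ covers $\rho'$, each $i$ with $p<i<q$ has $\rho'^{-1}(i)<\rho'^{-1}(p)$ or $\rho'^{-1}(i)>\rho'^{-1}(q)$. In the first case $i$ lies in column $j$. In the second case $i\notin A$, so row $i$ has no later cell. Hence the cell in row $q$ reaches row $p$ by successive original moves.

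For a left-justified diagram take $A_j=C_j$. Then $D_{u_j}$ commutes with $x^{\lambda_i}$ for $i<j$, and the character is $D_{w_m}x^\lambda$.

For the Rothe diagram of $z\in S_n$, take $A_j=\{i:z(i)\ge j\}$ and $C_j=\{i\in A_j:i<z^{-1}(j)\}$. Then $u_1=1$ and $u_{j+1}=s_{k_j+1}\cdots s_{n_j-1}$. Put $p=z^{-1}(1)=k_1+1$, and let $z'\in S_{n-1}$ be obtained by deleting the value $1$ and lowering the other values by one. With $\partial_i$ the divided differences, we have
\[
\mathfrak S_z=\partial_p\cdots\partial_{n-1}(x_1\cdots x_{n-1}\mathfrak S_{z'})=x^{\lambda_1}D_{u_2}\mathfrak S_{z'} .
\]
By induction, $\mathfrak S_z$ is the character in Theorem \ref{main}.
\end{proof}

\section{Signed Kohnert diagrams in types $B$, $C$ and $D$}\label{SecSigned}

We now take the root system $B_n$, $C_n$ or $D_n$, with the standard inner product and with simple roots $\e_i-\e_{i+1}$ together with $\e_n$, $2\e_n$ or $\e_{n-1}+\e_n$, respectively. We show that a short list of explicit moves suffices.

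\subsection{Signed diagrams}
A \emph{half-column} is a vector in $\{-1,0,1\}^n$. We draw it vertically, with row $1$ at the bottom, and write its entries as $-,0,+$. A \emph{signed diagram} is a sequence of half-columns, grouped in pairs starting from the right end. Each pair is a \emph{column}, and the first half-column may be left alone. The \emph{weight} of the diagram is half the sum of its half-columns.

Let $v$ be a weight. The \emph{key diagram} $\mathbb D(v)$ has $2|v_i|$ copies of the sign of $v_i$ in row $i$, left justified. It has a lone half-column exactly when $v$ is a spin weight.

\begin{definition}\label{signedmove}
A \emph{signed move} changes the entries in rows $p<q$, or in row $p$ alone, according to the following table. It acts either on one half-column, or on both halves of a column whose halves are equal.
\[
\begin{array}{c|c|c|c|c}
\text{types}&\text{root }\beta&\text{on a column}&\text{on a half-column}&\text{crossed rows }r\\ \hline
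B,C,D&\e_p-\e_q&\begin{array}{c}(0,+)\to(+,0)\\(-,0)\to(0,-)\end{array}&(-,+)\to(+,-)&p<r<q\\ \hline
B&\e_p&&-\to+&r>p\\ \hline
C&2\e_p&-\to+&&r>p\\ \hline
D&\e_p+\e_q&\begin{array}{c}(-,0)\to(0,+)\\(0,-)\to(+,0)\end{array}&(-,-)\to(+,+)&r>p,\ r\ne q
\end{array}
\]
The move is allowed under the following two conditions.
\begin{enumerate}
\item[(K1)] The column or half-column has a nonzero sign in each crossed row, and the opposite sign does not occur further right in that row.
\item[(K2)] No $-$ occurs further right in a row whose entry increases, and no $+$ occurs further right in a row whose entry decreases.
\end{enumerate}
We denote by $\KD(v)$ the set of diagrams obtained from $\mathbb D(v)$ by zero or more signed moves.
\end{definition}

If $v\in\Z_{\ge0}^n$, then only the move $(0,+)\to(+,0)$ ever applies, and (K1) and (K2) are Kohnert's conditions.

\begin{example}\label{ExC2}
In type $C_2$, the set $\KD(-1,2)$ has six elements. Zeros are left blank.
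\[
\dg{{+}{+}&{+}{+}}{{-}{-}&}\qquad
\dg{{+}{+}&}{{-}{-}&{+}{+}}\qquad
\dg{{+}{-}&}{{-}{+}&{+}{+}}
\]
\[
\dg{{-}{-}&}{{+}{+}&{+}{+}}\qquad
\dg{{+}{+}&{+}{+}}{{+}{+}&}\qquad
\dg{{+}{+}&}{{+}{+}&{+}{+}}
\]
Each of the second, third and fourth diagrams comes from the preceding one by a move with root $\e_1-\e_2$. The last two come from the first two by a move with root $2\e_1$, crossing row $2$. The weights are $(-1,2)$, $(0,1)$, $(1,0)$, $(2,-1)$, $(1,2)$ and $(2,1)$, which are those of $\kappa_{(-1,2)}$. In type $B_2$ there are three more diagrams, of weights $(0,2)$, $(1,1)$ and $(2,0)$.
\end{example}

We view a signed diagram as a path. A column $(R\,|\,L)$ is a unit interval with direction $R$ on its first half and $L$ on its second half. A lone half-column $\nu$ is a unit interval with direction $\nu/2$.

Write $v=w\lambda$ with $\lambda$ dominant, and let $H_1,\dots,H_M$ be the half-columns of $\mathbb D(\lambda)$. These are dominant, and they determine $\lambda_1,\dots,\lambda_m$. The half-columns of $\mathbb D(v)$ are the $wH_k$, so $\mathbb D(v)$ is the key path. The pairings of a half-column with coroots lie in $\{0,\pm1,\pm2\}$, and they are even for a lone half-column. By \eqref{LS}, every standard path is therefore a signed diagram.

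\begin{lemma}\label{signedsound}
Every signed move is a Kohnert move.
\end{lemma}
\begin{proof}
The move replaces a vector $\nu$ by $s_\beta\nu$. We have $\pr\nu\beta=-1$ for a move on a column, and $\pr\nu\beta=-2$ for a move on a half-column. So the reflected piece has the right length. Condition (F1) follows from (K2).

Let $I$ be the set of rows that are changed or crossed. Define a vector $\chi$ supported on $I$ by $\chi_r=\nu_r$ in the crossed rows and $\chi_r=\sgn\beta_r$ in the changed rows. By (K1) and (K2), every later half-column $y$ satisfies $\chi_ry_r\ge0$ for all $r\in I$.

Suppose that $\beta$ is a positive combination of some roots $\gamma\in N\setminus\{\beta\}$. Pair this relation with a dominant vector orthogonal to $\beta$. We see that each $\gamma$ is supported on $I$, and that it has the form $\e_i-\e_j$ if $\beta=\e_p-\e_q$. Since $(\chi,\beta)>0$, one of these roots has $(\chi,\gamma)>0$. Then $\gamma=\chi_r\e_r+\chi_{r'}\e_{r'}$, or $\gamma$ is a positive multiple of $\chi_r\e_r$. So $(y,\gamma)\ge0$ for every later $y$. As $\gamma\ne\beta$, we may assume that $r$ is a crossed row. Then $\chi_r\nu_r=1$, so $(\nu,\gamma)\ge0$. This contradicts $\gamma\in N$.
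\end{proof}

\subsection{The rule}
For a weight $z$, let $\sgn z$ be its vector of signs.

\begin{lemma}\label{classicalcover}
Suppose that $s_\beta z\lessdot z$ and that $\beta$ is a descent of $\sgn z$. Then $\beta$ occurs in the table of Definition \ref{signedmove}, and $z_r\ne0$ in every crossed row $r$.
\end{lemma}
\begin{proof}
Suppose that a positive root $\gamma$ satisfies
\[
(\beta,\gamma)>0,\qquad s_\gamma\beta>0,\qquad(z,\gamma)\le0\le(s_\beta z,\gamma).
\]
Then $z\ge s_\gamma z>s_\gamma s_\beta z\ge s_\beta z$, where the middle step is the reflection in $s_\gamma\beta$. One of the outer inequalities is strict, because $(z,\gamma)<(s_\beta z,\gamma)$. This contradicts $s_\beta z\lessdot z$, so no such $\gamma$ exists.

The only positive roots missing from the table are the $\e_p+\e_q$ in types $B$ and $C$. For such a $\beta$ we would have $z_p,z_q\le0$, and we could take $\gamma=\e_q$ or $2\e_q$. If $\beta$ is in the table, then $z_p\le0\le(s_\beta z)_p$. If a crossed row had $z_r=0$, we could take $\gamma=\e_p-\e_r$.
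\end{proof}

Put $\mu_k=H_k+\dots+H_M$. For $z=\rho\mu_k$, the half-columns $\rho H_k,\dots,\rho H_M$ form the left-justified array with $|z_r|$ copies of $\sgn z_r$ in row $r$. We denote this array by $T(z)$. Its first half-column is $\sgn z$.

\begin{lemma}\label{tail}
Let $z'\le z$ in $W\mu_k$. If position $k$ is the right half of a column, assume also that $\sgn z'\le_{1/2}\sgn z$. If the half-columns $k,\dots,M$ of a diagram form $T(z)$, then signed moves on these half-columns change them into $T(z')$.
\end{lemma}
\begin{proof}
We use descending induction on $k$. The map $\sgn$ preserves the order on $W\mu_k$. By Lemma \ref{interval}, we may therefore assume that $z'=s_\beta z\lessdot z$. Write $z=\rho\mu_k$, so that $s_\beta\rho<\rho$.

If a further column begins after position $k$, let $l$ be the first position of the nearest one. By induction we can change $T(\rho\mu_l)$ into $T(s_\beta\rho\mu_l)$. It remains to replace $\nu=\sgn z$ by $s_\beta\nu$ in the one or two half-columns that are left.

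Assume that $s_\beta\nu\ne\nu$, so that $\beta$ is a descent of $\nu$. By Lemma \ref{classicalcover}, $\beta$ is in the table and $\nu$ has a sign in each crossed row. Every nonzero entry further right now agrees with the entry of $s_\beta\nu$ in its row. Hence (K1) and (K2) hold.

If $\pr\nu\beta=-2$, we apply the half-column move to each remaining half-column, from right to left. If $\pr\nu\beta=-1$, then position $k$ is not a lone half-column, and by Lemma \ref{interval} it is not a right half. So two equal halves remain, and we apply the column move.
\end{proof}

\begin{theorem}\label{signed}
Let $v=w\lambda$ be any weight in type $B_n$, $C_n$ or $D_n$. Then $\KD(v)$ is the Demazure crystal $\B(w,1,\dots,1)$, and
\[
\kappa_v=\sum_{E\in\KD(v)}x^{\wt E}.
\]
\end{theorem}
\begin{proof}
Lemma \ref{signedsound} and Proposition \ref{sound} give $\KD(v)\subseteq\B(w,1,\dots,1)$. Conversely, a standard diagram has half-columns $\sigma_1H_1,\dots,\sigma_MH_M$, with $w=\sigma_0\ge\sigma_1\ge\dots\ge\sigma_M$. If position $k$ is a right half, then $H_{k-1}=H_k$, and \eqref{LS} gives $\sigma_kH_k\le_{1/2}\sigma_{k-1}H_k$.

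Start from $\mathbb D(v)$. For $k=1,\dots,M$ in turn, use Lemma \ref{tail} to change $T(\sigma_{k-1}\mu_k)$ into $T(\sigma_k\mu_k)$. This produces the given diagram. The character formula follows from Proposition \ref{char}.
\end{proof}

\subsection{Right keys and Demazure atoms in type $C$}
In type $C_n$, read a $+$ in row $i$ as the letter $i$, and a $-$ as the letter $\overline i$. We use the notation of \cite{San}. An admissible column $C$ splits into two columns $\ell C$ and $rC$. The map $C\mapsto(rC\,|\,\ell C)$ identifies the crystal of admissible columns of height $k$ with the crystal of Lakshmibai--Seshadri paths of shape $(1^k)$; see \cite{She,Lec07}. So a diagram $E\in\KD(v)$ corresponds to a word $C_1C_2\cdots C_m$ of admissible columns. Let $P(E)$ be the Kashiwara--Nakashima tableau obtained by inserting this word.

Let $K(v)$ be the key tableau of weight $v$, and let $K_+$ be the right key map. By \cite[Section 4]{San}, the Demazure crystal of $v$ consists of the tableaux $T$ of shape $\lambda$ with $K_+(T)\le K(v)$. Its atom consists of those with $K_+(T)=K(v)$. Insertion is a crystal isomorphism on each connected component \cite{Lec02}. Theorem \ref{signed} therefore has the following consequence.

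\begin{corollary}
The map $E\mapsto P(E)$ is a weight-preserving bijection from $\KD(v)$ to the set of Kashiwara--Nakashima tableaux $T$ of shape $\lambda$ with $K_+(T)\le K(v)$. The right key of $P(E)$ is $K(u)$, where $u$ is the least weight in $W\lambda$ such that $E\in\KD(u)$.
\end{corollary}

\begin{example}
The third diagram of Example \ref{ExC2} corresponds to the word $2\,\overline2\,1$. Its tableau has rows $1\,2$ and $\overline2$. The diagram lies in neither $\KD(2,-1)$ nor $\KD(1,2)$, so the right key of this tableau is $K(-1,2)$.
\end{example}

\section{Final Remarks}\label{SecFinal}

The definition of a Kohnert move makes sense for any symmetrizable Kac--Moody algebra. Our proofs of Lemmas \ref{chamber} and \ref{cover} use the finiteness of $W$, and we do not know whether Theorem \ref{main} holds in that generality.

Proposition \ref{sound} holds for all $u_1,\dots,u_m$, whereas Theorem \ref{main} needs a southwest path. It would be useful to know exactly which generalized Demazure crystals are generated by a single path.

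Corollary \ref{atoms} generates Demazure atoms directly when $m=1$. For signed diagrams we obtain an atom only by removing the smaller sets $\KD(u)$ from $\KD(v)$. A direct rule for these atoms remains to be found.

\end{document}
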